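\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Isomorphisms between $\beta$-transformations and maps with opposite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta>1$ we show that the negative $\beta$-transformation is measurably isomorphic to some piecewise linear map with constant slope $\beta$ if and only if the orbit of $1$ is not dense in the support of the invariant measure. This answers a question of Kalle. The same holds for the positive $\beta$-transformation and slope $-\beta$. When the orbit is dense, every countable-to-one factor map between an iterate of the transformation and a map with constant slope is piecewise linear. It follows that for almost every $\beta$ there is no countable-to-one factor map, in either direction, between iterates of the positive and negative $\beta$-transformations.
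\end{abstract}

\maketitle

\section{Introduction}

Entropy classifies invertible Bernoulli systems. It says much less about non-invertible systems, where an isomorphism must also respect the way in which points branch into preimages. One-sided Markov shifts with finitely many states were classified in \cite{AMT97}, and the uniformly $p$-to-one maps that are isomorphic to a Bernoulli shift were characterised in \cite{HR02}. Most expanding interval maps belong to neither class. In this article we ask how much of the geometry of such a map, and in particular the sign of its slope, is seen by a measurable isomorphism.

For $\beta>1$ the positive and negative $\beta$-transformations $T=T_\beta$ and $S=S_\beta$ are defined on $[0,1]$ by
\[ Tx=\beta x-\lfloor \beta x\rfloor \qquad\text{and}\qquad Sx=1+\lfloor \beta x\rfloor-\beta x .\]
Each has a unique absolutely continuous invariant probability measure, of entropy $\log\beta$, and their natural extensions are isomorphic (see \cite{BK14}). Kalle \cite{Kal14} compared the maps themselves for $1<\beta<2$. She proved that they are isomorphic if $\beta$ is a multinacci number, and used a count of preimages to tell them apart for the other values (see Remark~\ref{r:small} for a caveat below the golden ratio). She then asked whether $S$ is isomorphic to \emph{any} piecewise linear map with constant slope $\beta$. She observed that this is so if $S$ is a Markov map, and left the remaining case open.

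We answer this question for all $\beta>1$. The dividing line is not the Markov property. Theorem~\ref{t:iff} states that $S$ is isomorphic to a map with constant slope $\beta$ exactly when the orbit of $1$ is not dense in the support of the invariant measure. This happens for uncountably many $\beta\in(1,2)$ for which $S$ is not Markov, but only for a set of $\beta$'s of Lebesgue measure zero. For all other $\beta$ even non-linear increasing branches do not help. The same dichotomy holds for $T$ and decreasing branches.

The negative half comes from a rigidity result. Theorem~\ref{t:rigid} states that if the orbit of $1$ is dense, then every countable-to-one factor map between an iterate of the transformation and a map whose slope has constant modulus is piecewise linear. For almost every $\beta$ this also strengthens the non-isomorphism theorem of \cite{Kal14} for the pair $T$, $S$ itself. By Theorem~\ref{t:ts}, bijections can be replaced by countable-to-one maps, and $T$ and $S$ by arbitrary iterates.

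Numbers of preimages are not preserved by countable-to-one maps, so we work with the invariant densities instead. The starting point is the classical fact that the Jacobian is an isomorphism invariant (\cite{PW72}), which Shub and Sullivan \cite{SS85} used to obtain rigidity for smooth expanding circle maps. Jumps of densities have been compared before in order to decide when two transformations have the same invariant measure, see for example \cite{HLS26}. Here the two densities are related through an unknown measurable map. We show that their jumps can only cancel in small groups, and that this forces the map to be differentiable on a set of positive measure.

Section~\ref{s:dyn} collects the known properties of $T$ and $S$. In Section~\ref{s:nondense} we construct the isomorphisms for non-dense orbits. Section~\ref{s:dense} treats dense orbits and contains the three theorems just mentioned.

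\section{The dynamical properties of $T$ and $S$}\label{s:dyn}

We write $\lambda$ for Lebesgue measure and $|I|$ for the length of an interval. A map is \emph{piecewise linear} if it is affine on each of finitely many intervals that cover its domain up to a finite set. It need not be continuous. The endpoints of these intervals are its \emph{breakpoints}.

A \emph{factor map} from $(Y_1,m_1,G_1)$ to $(Y_2,m_2,G_2)$ is a measure preserving map $\psi$ with $\psi\circ G_1=G_2\circ\psi$ almost everywhere. It is \emph{countable-to-one} if its restriction to some set of full measure has finite or countable fibres. It is an \emph{isomorphism} if such a restriction is injective.

A \emph{constant slope system} $(Y,m,G)$ consists of a finite union $Y$ of compact intervals, a piecewise linear map $G:Y\to Y$ with $|G'|=\theta$ for a constant $\theta>1$, and an ergodic invariant probability measure $m$ equivalent to $\lambda$ on $Y$. The sign of the slope may vary from branch to branch.

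Throughout, $F$ denotes either $T$ or $S$. We put $s=1$ in the first case and $s=-1$ in the second, so that $F$ has slope $s\beta$. Let $p_k=F^k1$ and $P=\{0\}\cup\{p_k:k\ge0\}$. We use the following results.
\begin{itemize}
\item[(r1)] (\cite{LasY73,LY78,Kow79}) Let $G$ be a piecewise linear map with $|G'|=\theta>1$. The support $Y$ of an ergodic absolutely continuous invariant probability measure is a finite union of intervals. Its density $h$ has bounded variation and is bounded away from $0$ on $Y$. In particular, the restriction of $G$ to $Y$ is a constant slope system.
\item[(r2)] (\cite{HK82}) Let $\mathcal L$ be the Perron--Frobenius operator of a constant slope system and $U\subset Y$ an interval. Then $\frac1N\sum_{k<N}\mathcal L^k1_U\to|U|h$ in $L^\infty$. Hence finitely many of the sets $G^kU$ cover $Y$ up to a null set.
\item[(r3)] (\cite{Par60,Roh61,Hof78} for $T$, \cite{IS09,LS12} for $S$) The map $F$ has a unique absolutely continuous invariant probability measure $m_F$. It is mixing, it is the unique measure of maximal entropy, and its density is
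\begin{equation}\label{q:density}
h_F=\frac1K\sum_{k\ge0}(s\beta)^{-k}1_{[0,p_k)},\qquad K=\sum_{k\ge0}(s\beta)^{-k}p_k>0 .
\end{equation}
Its support $X$ is a finite union of intervals with endpoints in $P$. We have $X=[0,1]$ for $T$, and also for $S$ if $\beta$ is at least the golden ratio.
\end{itemize}
So $(X,m_F,F^n)$ is a constant slope system for every $n\ge1$. We say that \emph{the orbit of $1$ is dense} if every open interval in $X$ contains a point $p_k$. If the orbit of $1$ is infinite, then the $p_k$ are distinct and no $\beta p_k$ is an integer.

The density of any constant slope system has a form similar to (\ref{q:density}). Explicit formulas are given in \cite{Gor09}, but the following is all we need.

\begin{lemma}\label{l:jumps}
Let $h$ be the density of a constant slope system, extended by $0$ to $\mathbb R$. There are points $b_1,\dots,b_L\in Y$, non-zero numbers $a_1,\dots,a_L$ and $\epsilon_{l,k}\in\{-1,0,1\}$ such that the distributional derivative of $h$ is
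\[ Dh=\sum_{l=1}^L\sum_{k\ge0}\epsilon_{l,k}\,a_l\,\theta^{-k}\,\delta_{G^kb_l}. \]
\end{lemma}

\begin{proof}
Invariance means that $\theta h=\sum_Z(h1_Z)\circ G_Z^{-1}$, where $Z$ runs over the open intervals of linearity and $G_Z$ is the affine extension of $G|_Z$. Let $\epsilon$ be the sign of $G'$, with $\epsilon=0$ at the breakpoints. By (r1) $Dh$ is a finite signed measure, and differentiation gives
\[ Dh=\theta^{-1}G_*(\epsilon\,Dh)+\sum_{l=1}^L a_l\delta_{b_l}. \]
The last sum comes from the endpoints of the intervals $GZ$. Now iterate this identity. The remainder after $k$ steps has total variation at most $\theta^{-k}\|Dh\|$.
\end{proof}

\section{Non-dense orbits}\label{s:nondense}

In this section the orbit of $1$ is not dense. We choose an interval $J$ that the orbit avoids and divide $X$ according to the parity of the first entry time into $J$. Outside $J$ the map $F$ interchanges the two parts, so reversing one of them changes the sign of the slope. Both parts may consist of infinitely many intervals, but the resulting map has only finitely many branches.

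\subsection{A countable Markov partition}
Let $E_1$ consist of $1$ and the points $j/\beta\in[0,1]$, $j\in\mathbb Z$. Put $E_n=\bigcup_{k<n}F^{-k}E_1$. This set is finite and $F^n$ is affine on each component of $[0,1]\setminus E_n$, so these components have length at most $\beta^{-n}$. Fix $n$ so large that one of them, say $J$, lies in $X\setminus P$, and put $E=E_n\cup P$.

The set $E$ is disjoint from $J$ and contains the endpoints of $J$ and of the components of $X$. The values and the one-sided limits of $F$ at points of $E_1$ lie in $\{0,1,p_1\}$. Therefore the values and the one-sided limits of $F$ at points of $E$ lie in $E$.

Let $\mathcal I$ be the finite family of components of $\operatorname{int}(X\setminus J)\setminus E_1$. For $I\in\mathcal I\cup\{J\}$ the map $F$ is affine on $I$, and both $I$ and $FI$ are intervals in $X$ with endpoints in $E$.

\begin{lemma}\label{l:partition}
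There are a countable family $\Gamma\ni J$ of disjoint open intervals and a function $\tau:\Gamma\to\{0,1,2,\dots\}$ with the following properties.
\begin{itemize}
\item[(i)] The members of $\Gamma$ lie in $X\setminus E$ and cover $X$ up to a null set.
\item[(ii)] For $I\in\mathcal I$, the map $C\mapsto FC$ is a bijection from the members of $\Gamma$ in $I$ to the members of $\Gamma$ in $FI$, and $\tau(FC)=\tau(C)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that an open interval $C'\subset[0,1]$ misses $E$. The image of each branch of $F$ has its endpoints in $E$, so each component $C$ of $F^{-1}C'$ is mapped affinely onto $C'$. Since $FE\subset E$, also $C$ misses $E$. Hence $C$ lies in $J$, in a member of $\mathcal I$, or outside $X$.

Put $\Gamma_0=\{J\}$. Let $\Gamma_{k+1}$ consist of those components of the sets $F^{-1}C'$, $C'\in\Gamma_k$, that lie in $X\setminus J$. The union of $\Gamma_k$ is the set of points of $X$ that first enter $J$ at time $k$. Let $\Gamma=\bigcup_k\Gamma_k$, with $\tau=k$ on $\Gamma_k$. Then (i) follows from ergodicity and (ii) holds by construction.
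\end{proof}

\subsection{The map with opposite slope}
Call $C\in\Gamma$ even or odd according to the parity of $\tau(C)$. Define a linear order $\prec$ on $\Gamma$ as follows. First come the even intervals, from left to right. Then come the odd intervals, from right to left. Let $C^*$ be the open interval of length $|C|$ with left endpoint $\sum_{C'\prec C}|C'|$. The intervals $C^*$ are disjoint and fill $Y=[0,\lambda(X)]$ up to a null set.

Let $I\subset X$ be an interval with endpoints in $E$ and let $e\in\{0,1\}$. Write $\Gamma(I,e)$ for the set of $C\subset I$ with $\tau(C)\equiv e \pmod 2$. Any member of $\Gamma$ that lies between two members of $\Gamma(I,e)$ in the order $\prec$ belongs to $\Gamma(I,e)$. So the intervals $C^*$ with $C\in\Gamma(I,e)$ fill a single, possibly empty, open interval $I^e$ up to a null set. Moreover $|I^0|+|I^1|=|I|$. The intervals $I^0,I^1$ with $I\in\mathcal I$, together with $J^*$, form a finite partition of $Y$. We define $G:Y\to Y$ on this partition.

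Let $I\in\mathcal I$. By Lemma~\ref{l:partition}(ii), $C\mapsto FC$ is a bijection from $\Gamma(I,e)$ to $\Gamma(FI,1-e)$, and it multiplies lengths by $\beta$. On exactly one of these two families $\prec$ runs from left to right. So the bijection reverses $\prec$ if $s=1$ and preserves $\prec$ if $s=-1$. Let $G$ map $I^e$ onto $(FI)^{1-e}$ with slope $-s\beta$. The position of $C^*$ in $I^e$ is given by the total length of its predecessors in $\Gamma(I,e)$, and therefore
\begin{equation}\label{q:star}
G(C^*)=(FC)^*\qquad\text{for all } C\in\Gamma\setminus\{J\}.
\end{equation}
Finally, cut $J^*$ into two intervals of lengths $|(FJ)^0|/\beta$ and $|(FJ)^1|/\beta$. Let $G$ map them onto $(FJ)^0$ and $(FJ)^1$, again with slope $-s\beta$.

\begin{theorem}\label{t:flex}
Let $\beta>1$ and $F\in\{T,S\}$, and suppose that the orbit of $1$ is not dense. Then $F$ is isomorphic to a piecewise linear interval map with constant slope $-s\beta$, equipped with an invariant measure equivalent to $\lambda$.
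\end{theorem}

\begin{proof}
Write $C\to C'$ if $C'\subset FC$. By (\ref{q:star}) and the definition of $G$ on $J^*$, the set $G(C^*)$ is, up to a null set, the union of the intervals $C'^*$ with $C\to C'$. Each of these is covered once, by a single affine branch. The same is true for $F$ and the intervals without stars.

By induction, for every path $C_0\to C_1\to\dots\to C_k$ both sets
\[ \bigcap_{j=0}^kF^{-j}C_j\qquad\text{and}\qquad\bigcap_{j=0}^kG^{-j}C_j^* \]
are intervals of length $\beta^{-k}|C_k|$. For fixed $k$ these intervals cover $X$ and $Y$ respectively, up to null sets. So the itinerary maps $\pi_F:X\to\Gamma^{\mathbb N}$ and $\pi_G:Y\to\Gamma^{\mathbb N}$ are defined and injective almost everywhere, and they send $\lambda$ to the same measure. Thus $\phi=\pi_G^{-1}\circ\pi_F$ is a $\lambda$-preserving bijection between sets of full measure, with $\phi\circ F=G\circ\phi$. The measure $\phi_*m_F$ is $G$-invariant and equivalent to $\lambda$ on $Y$.
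\end{proof}

If $\beta<2$ and $X=[0,1]$, then $\mathcal I$ has at most three members and $G$ has at most eight branches. The next example shows that the theorem goes well beyond Markov maps.

\begin{ex}\label{e:nonmarkov}
Let $F=S$, let $\beta_2$ be the golden ratio and let $\beta_3$ be the tribonacci number. For $w\in\{1,2\}^{\mathbb N}$ put
\[ x(\beta,w)=(\beta-1)\sum_{k\ge1}w_k\beta^{-2k}\in\Big[\frac1{\beta+1},\frac2{\beta+1}\Big]. \]
Write $x=x(\beta,w)$ and $x'=x(\beta,w_2w_3\cdots)$. Then
\[ w_1-\beta x=\frac{w_1-x'}{\beta}\in\Big[\frac{\beta-1}{\beta(\beta+1)},\frac{2\beta+1}{\beta(\beta+1)}\Big]. \]
For $\beta>\beta_2$ this interval lies in $(0,1)$. So $Sx=w_1-\beta x$ and $S^2x=x'$, and the orbit of $x$ stays away from $0$.

For $1<\beta<2$ we have $p_2=(\beta-1)^2$. This equals $\frac1{\beta+1}$ at $\beta_2$ and $\frac2{\beta+1}$ at $\beta_3$, as noted in \cite{Kal14}. Hence for every non-constant $w$ there is a $\beta\in(\beta_2,\beta_3)$ with $p_2=x(\beta,w)$, and this $\beta$ determines $w$. If $w$ is not eventually periodic, then the orbit of $1$ is infinite, so $S$ has no finite Markov partition. Theorem~\ref{t:flex} applies to all of these uncountably many $\beta$'s.
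\end{ex}

\section{Dense orbits}\label{s:dense}

Let $\psi$ be a countable-to-one factor map from a constant slope system $(Y_1,m_1,G_1)$ to a constant slope system $(Y_2,m_2,G_2)$. Write $h_i$ for the densities and $\theta_i=|G_i'|$. We first derive an identity between $h_1$ and $h_2\circ\psi$, and then compare the jumps on its two sides.

\subsection{An identity for the densities}
Let $[y]$ be the set of points $y'$ with $\psi y'=\psi y$ and $G_1^ky'=G_1^ky$ for some $k\ge0$.

\begin{lemma}\label{l:identity}
We have $\theta_1=\theta_2$. After a null set is removed from $Y_1$, the fibres of $\psi$ have bounded size and there are constants $\Lambda,\Lambda'>0$ such that
\begin{itemize}
\item[(i)] $\lambda(\psi A)=\Lambda\,\lambda(A)$ for every Borel set $A$ on which $\psi$ is injective,
\item[(ii)] $\sum_{\psi y=x}h_1(y)=\Lambda\, h_2(x)$ for almost every $x$,
\item[(iii)] $\sum_{y'\in[y]}h_1(y')=\Lambda'\,h_2(\psi y)$ for almost every $y$.
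\end{itemize}
\end{lemma}

\begin{proof}
Let $w(y)$ be the mass of $\{y\}$ for the conditional measure of $m_1$ on the fibre through $y$. Since the fibres are countable, $w>0$ almost everywhere. Restrict $\psi$ to a forward invariant Borel set of full measure on which $w>0$ and $\psi\circ G_1=G_2\circ\psi$. By the Lusin--Novikov theorem this set is a countable union of Borel sets on which $\psi$ is injective. For any such set $A$ we have $m_2(\psi A)=\int_Aw^{-1}\,dm_1$. So the Jacobian of $\psi$ with respect to $\lambda$ is
\[ \Lambda=\frac{h_1}{w\cdot h_2\circ\psi}. \]
The chain rule gives $\theta_1\,\Lambda\circ G_1=\theta_2\,\Lambda$. As $\Lambda$ and $\Lambda\circ G_1$ have the same distribution, $\theta_1=\theta_2$. By ergodicity $\Lambda$ is constant, which is (i). By (r1) $w$ is bounded away from $0$. Since $w$ sums to $1$ over almost every fibre, the fibres have bounded size and (ii) holds.

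For (iii) we must show that $W(y)=\sum_{y'\in[y]}w(y')$ is constant. Let $\eta$ be the partition into fibres and $\xi$ the partition into the sets $[y]$. Numbering these sets within each fibre by their leftmost points gives a finite partition $\alpha$ with $\xi=\eta\vee\alpha$. The partition $G_1^{-1}\eta$ is coarser than $\eta$, and $\xi=\eta\vee G_1^{-1}\xi$ by the definition of $[y]$. So also $\xi=\eta\vee G_1^{-1}\alpha$, and the conditional entropies satisfy
\[ H(G_1^{-1}\alpha\mid\eta)=H(\xi\mid\eta)=H(\alpha\mid\eta)=H(G_1^{-1}\alpha\mid G_1^{-1}\eta). \]
By strict concavity, each element of $G_1^{-1}\alpha$ has the same conditional probability given $\eta$ as given $G_1^{-1}\eta$. For the element containing $y$, the first of these is $W(y)$ and the second is $W(G_1y)$. By ergodicity $W$ is constant.
\end{proof}

The advantage of (iii) over (ii) is that the points of $[y]$ are images of $y$ under isometries from a countable family, namely the compositions of a branch of $G_1^k$ with an inverse branch of $G_1^k$.

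\subsection{Comparing the jumps}
A series in powers of $\beta^{-1}$ can vanish for many reasons. If its terms are sparse, they can only cancel in small groups.

\begin{lemma}\label{l:sums}
Let $\mathcal C$ be a finite set of non-zero real numbers and let $R\ge1$. There is an $N$ with the following property. Suppose that $\sum_tc_t\beta^{-k_t}=0$, where the sum is finite or infinite, $c_t\in\mathcal C$, and the $k_t$ are non-negative integers. Suppose also that any $N$ consecutive integers contain $k_t$ for at most $R$ values of $t$. Then for every $t$ there is a $t'\ne t$ with $|k_t-k_{t'}|<N$.
\end{lemma}

\begin{proof}
Let $\mathcal W_R$ be the set of sums of at most $R$ terms $c\beta^k$ with $c\in\mathcal C$ and $k\ge0$. We claim that its bounded subsets are finite. This is clear for $\mathcal W_0=\{0\}$. If it holds for $\mathcal W_{R-1}$, then it holds for $\mathcal W'=(\mathcal C+\mathcal W_{R-1})\setminus\{0\}$, and so $\mathcal W'$ stays away from $0$. Since $\mathcal W_R\subset\{0\}\cup\bigcup_{k\ge0}\beta^k\mathcal W'$, the claim follows. In particular, the non-zero elements of $\mathcal W_R$ have modulus at least some $\delta>0$.

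Choose $M\ge1$ with $R\max_{c\in\mathcal C}|c|\sum_{j\ge M}\beta^{-j}<\delta$, and put $N=RM$. Order the terms by their exponents $k_t$ and divide them into groups at every gap of size at least $M$. A group has at most $R$ terms, since $R+1$ successive exponents in one group would lie among $N$ consecutive integers.

Suppose that some group has a non-zero sum. Take the first such group and let $k$ be its largest exponent. Its sum lies in $\beta^{-k}\mathcal W_R$, so it has modulus at least $\delta\beta^{-k}$. All later terms together have modulus less than $\delta\beta^{-k}$, which is a contradiction. So each group sums to $0$ and has at least two terms.
\end{proof}

\begin{prop}\label{p:diff}
Suppose that the orbit of $1$ under $F$ is dense and that one of the two systems is $(X,m_F,F^n)$. Then there is a set $A'\subset Y_1$ of positive measure such that the restriction $\psi|_{A'}$ is differentiable at almost every point of $A'$.
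\end{prop}

\begin{proof}
Call the other system $(Y,m,G)$. Then $|G'|=\beta^n$. Let $h$ be its density, and let $L$, $a_l$, $b_l$, $\epsilon_{l,k}$ be as in Lemma~\ref{l:jumps}.

By Lemma~\ref{l:identity} there is a set $A\subset Y_1$ of positive measure on which $\psi$ is injective, (iii) holds, and the distinct points of $[\,\cdot\,]$ are given by a fixed finite list of isometries. Write the graph of $\psi|_A$ as a set $\mathcal G$ of pairs $(x,y)\in X\times Y$, reversing the coordinates if necessary. Then (iii) takes the form
\begin{equation}\label{q:graph}
\sum_{i=1}^uh_F(\iota_ix)=c\sum_{j=1}^vh(\kappa_jy)\qquad\text{for all }(x,y)\in\mathcal G .
\end{equation}
Here $c>0$, one of $u,v$ equals $1$, the $\iota_i$ and $\kappa_j$ are isometries, and $\iota_1$ is the identity. The points $\iota_ix$ are distinct and have a common image under some iterate of $F$.

After removing a countable set from $A$, we may assume that each point $\iota_ix$ or $\kappa_jy$ in (\ref{q:graph}) differs from all $p_k$ and $G^kb_l$, and that its orbit under $F$ or $G$ respectively is infinite and avoids the breakpoints. By Lusin's theorem we may further assume that $A$ is compact and that $\psi|_A$ is a homeomorphism onto its image.

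Let $N$ be given by Lemma~\ref{l:sums} for
\[ \mathcal C=\{\pm1/K\}\cup\{\pm ca_l:1\le l\le L\},\qquad R=1+vL . \]
Let $(x_0,y_0)\in\mathcal G$ correspond to a density point of $A$. For $t\ge1$ we have $F^t\iota_ix_0\ne\iota_{i'}x_0$, since otherwise the common image of these points would be periodic. So there are open intervals $U\ni x_0$ and $V\ni y_0$ such that the $\iota_iU$ are disjoint subsets of $X$, the $\kappa_jV$ are subsets of $Y$, and
\begin{equation}\label{q:sparse}
F^t(\iota_iU)\cap\iota_{i'}U=\emptyset,\qquad G^t(\kappa_jV)\cap\kappa_jV=\emptyset
\end{equation}
for $1\le t\le N$ and all $i,i',j$. The set $\mathcal G'=\mathcal G\cap(U\times V)$ is the graph of $\psi$ over a set $A'\subset A$ of positive measure.

For each $(i,k)$ with $p_k\in\iota_iU$, call $\iota_i^{-1}p_k$ an \emph{$F$-mark of order $k$}. For each $(j,l,k)$ with $G^kb_l\in\kappa_jV$ and $\epsilon_{l,k}\ne0$, call $\kappa_j^{-1}G^kb_l$ a \emph{$G$-mark of order $nk$}. Marks with different indices are counted separately. By (\ref{q:sparse}), any $N$ consecutive integers contain the orders of at most one $F$-mark and at most $R-1$ $G$-marks. Because the orbit of $1$ is dense, the $F$-marks are dense in $U$.

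Take two points $(x,y),(x',y')\in\mathcal G'$ and subtract the two instances of (\ref{q:graph}). By (\ref{q:density}) and Lemma~\ref{l:jumps} we get a vanishing series. It has one term for each $F$-mark between $x$ and $x'$, and one for each $G$-mark between $y$ and $y'$. The term of a mark of order $k$ lies in $\beta^{-k}\mathcal C$. Lemma~\ref{l:sums} now gives the following.

\smallskip
\emph{If an $F$-mark of order $k$ lies between $x$ and $x'$, then a $G$-mark with order in $(k-N,k+N)$ lies between $y$ and $y'$.}
\smallskip

For each $k$ there are at most $2R$ such $G$-marks. Let $(x_t,y_t)\in\mathcal G'$ for $1\le t\le q$, with $y_1<\dots<y_q$. The intervals $(y_t,y_{t+1})$ are disjoint. So each $F$-mark lies in at most $2R$ of the open intervals with endpoints $x_t$ and $x_{t+1}$. The points that lie in more than $2R$ of these intervals form an open subset of $U$ without $F$-marks, so there are none. Therefore
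\[ \sum_{t<q}|x_{t+1}-x_t|\le2R\,|U| . \]
Thus the function $\chi:y\mapsto x$ defined by $\mathcal G'$ has bounded variation on its domain. It extends to a function of bounded variation on $V$, so it is differentiable at almost every point of its domain.

If $G_1=G$, then $\chi=\psi|_{A'}$ and we are done. If $G_1=F^n$, then $\chi$ is the inverse of the homeomorphism $\psi|_{A'}$. The set where $\chi'=0$ has a null image under $\chi$, so it is null by Lemma~\ref{l:identity}(i). Hence $\psi|_{A'}$ is differentiable almost everywhere in this case too.
\end{proof}

The expansion of the two maps turns differentiability into linearity.

\begin{theorem}\label{t:rigid}
Let $\beta>1$ and $F\in\{T,S\}$, and suppose that the orbit of $1$ is dense. Let $n\ge1$ and let $(Y,m,G)$ be any constant slope system. Then every countable-to-one factor map from $F^n$ to $G$, or from $G$ to $F^n$, agrees almost everywhere with a piecewise linear map.
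\end{theorem}

\begin{proof}
Let $\psi:Y_1\to Y_2$ be such a map, let $A'$ be as in Proposition~\ref{p:diff}, and put $\theta=\beta^n$. Fix $r>0$. Call $t$ \emph{good} for $y$ if $G_1^t$ and $G_2^t$ are affine on the intervals of radius $r\theta^{-t}$ around $y$ and $\psi y$ respectively. If $t$ is not good, then for some $k<t$ one of the points $G_1^ky$, $G_2^k\psi y$ lies within $r\theta^{k-t}$ of a breakpoint. The measures are invariant and have bounded densities, so this has $m_1$-probability at most $Cr$, with $C$ independent of $t$ and $r$. The points with infinitely many good $t$ therefore have measure at least $1-Cr$.

For small $r$ we can thus choose such a point $y$ that is a density point of $A'$ and at which $\psi|_{A'}$ has a derivative $a$. Pass to a sequence of good times along which $G_1^ty\to y_*$ and $G_2^t\psi y\to x_*$, and along which the signs $\epsilon_1,\epsilon_2$ of the slopes of these two branches are constant. If $|z|<r/(1+|a|)$ and $y+\epsilon_1\theta^{-t}z\in A'$, then
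\[ \psi(G_1^ty+z)=G_2^t\,\psi(y+\epsilon_1\theta^{-t}z)=G_2^t\psi y+\epsilon_1\epsilon_2az+o(1), \]
uniformly in $z$. The measure of the set of excluded $z$ tends to $0$. Since $\psi$ is bounded and translation is continuous in $L^1$, we get $\psi(y_*+z)=x_*+\epsilon_1\epsilon_2az$ for almost every $z$ in this range.

So $\psi$ is affine, up to a null set, on an interval $U\subset Y_1$. It is not constant there, because $m_2$ has no atoms. From $\psi\circ G_1^k=G_2^k\circ\psi$ it follows that $\psi$ is piecewise linear on each set $G_1^kU$. By (r2) finitely many of these cover $Y_1$ up to a null set.
\end{proof}

\subsection{Non-isomorphic transformations}
To include non-linear maps, call $(Y,m,G)$ a \emph{piecewise monotone system} if the following hold. The set $Y$ is a finite union of compact intervals. The map $G:Y\to Y$ is continuous and strictly monotone on each component of the complement of a finite set. The measure $m$ is a non-atomic invariant probability measure with support $Y$, and $G$ maps $m$-null sets to $m$-null sets.

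\begin{theorem}\label{t:iff}
For every $\beta>1$ and $F\in\{T,S\}$ the following are equivalent.
\begin{itemize}
\item[(a)] The orbit of $1$ under $F$ is not dense in the support of $m_F$.
\item[(b)] $F$ is isomorphic to a constant slope system with slope $-s\beta$ on every branch.
\item[(c)] There is a countable-to-one factor map, in one direction or the other, between $F$ and a mixing constant slope system with slope $-s\beta$ on every branch.
\item[(d)] $F$ is isomorphic to a piecewise monotone system whose branches are all decreasing if $F=T$, and all increasing if $F=S$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{t:flex} shows that (a) implies (b), and (b) clearly implies (c) and (d).

Suppose that (c) holds and that the orbit of $1$ is dense. By Theorem~\ref{t:rigid} the factor map $\psi:Y_1\to Y_2$ is piecewise linear, with non-zero slopes. The slopes of $G_1$ and $G_2$ are opposite, so $\psi'\circ G_1=-\psi'$. This is impossible since $G_1$ is mixing. So (c) implies (a).

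Finally let $\phi:X\to Y$ be an isomorphism as in (d), and put $\rho=\phi_*(\lambda|_X)$. This measure is equivalent to $m$. Let $I$ be an interval on which $G$ is continuous and monotone. After removal of a null set, $F$ is injective on $\phi^{-1}I$, so it multiplies the Lebesgue measure of this set by $\beta$. As $G$ maps null sets to null sets, we get $\rho(GI)=\beta\rho(I)$. In the coordinate $y\mapsto\rho((-\infty,y])$ the map $G$ is therefore piecewise linear with slope $-s\beta$, and $m$ is equivalent to Lebesgue measure. So (d) implies (b).
\end{proof}

Even iterates of $S$ have positive slope, so the sign of the slope does not distinguish them from iterates of $T$. The signs of the jumps of the densities do.

\begin{theorem}\label{t:ts}
Let $\beta,\gamma>1$, and suppose that the orbit of $1$ is dense for at least one of $T_\beta$ and $S_\gamma$. Then for all $q,n\ge1$ there is no countable-to-one factor map from $T_\beta^q$ to $S_\gamma^n$ or from $S_\gamma^n$ to $T_\beta^q$.
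\end{theorem}

\begin{proof}
Suppose that $\psi:Y_1\to Y_2$ is such a map. By Theorem~\ref{t:rigid} we may take it to be piecewise linear. Its derivative is invariant under $G_1^2$, so it is a non-zero constant. Apply Lemma~\ref{l:identity}(ii). For all but finitely many $x$, the jump of $h_2$ at $x$ is a fixed non-zero multiple of the sum of the jumps of $h_1$ over $\psi^{-1}x$. By (\ref{q:density}) one of the two densities has infinitely many jumps, and hence $h_1$ has. So if $F\in\{T_\beta,S_\gamma\}$ is the map of which $G_1$ is an iterate, then the orbit $p_k=F^k1$ is infinite.

The identity $\psi\circ G_1=G_2\circ\psi$ holds outside a finite set, and so at all $p_k$ with $k\ge k_0$ for some $k_0$. Suppose that $\psi p_k=\psi p_{k+j}$ with $k\ge k_0$ and $j\ge1$. Then $\psi$ and $\psi\circ F^j$ agree at the infinitely many points $G_1^tp_k$. This is impossible for piecewise linear maps whose slopes have different moduli. So the points $\psi p_k$, $k\ge k_0$, are distinct.

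With finitely many exceptions, the jumps of $h_2$ are therefore the jumps of $h_1$ multiplied by one constant. In particular both orbits of $1$ are infinite. But then, by (\ref{q:density}), all jumps of the density of $T_\beta$ in $(0,1)$ are negative, while the density of $S_\gamma$ has infinitely many jumps of each sign. This is a contradiction.
\end{proof}

\subsection{Almost every $\beta$}
It remains to see that dense orbits are typical. For $T$ this is due to Schmeling \cite{Sch97}, and Faller and Pfister \cite{FP09} obtained results of this kind for generalised $\beta$-transformations. We include a proof along the same lines that covers $S$ for all $\beta>1$.

\begin{prop}\label{p:ae}
For Lebesgue almost every $\beta>1$ the orbit of $1$ is dense, both for $T$ and for $S$.
\end{prop}

\begin{proof}
If the orbit of $1$ is finite, then $\beta$ is algebraic. Fix an open interval $U$ with rational endpoints. Let $B$ be the set of $\beta$ for which $U\subset X$ and the orbit of $1$ is infinite and misses $U$. It suffices to show that each $\beta_0\in B$ has a neighbourhood in which $B$ is null.

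The digits $d_k(\beta)=p_k-s\beta p_{k-1}$ are integers of modulus at most $\beta+1$. For $|z|<1$ put
\[ \Delta_\beta(z)=1+\sum_{k\ge1}d_k(\beta)(sz)^k=(1-\beta z)\sum_{k\ge0}p_k(sz)^k . \]
Then $\Delta_\beta(1/\beta)=0$, and $\Delta_\beta'(1/\beta)=-\beta K\ne0$ by (\ref{q:density}). Since the orbit for $\beta_0$ is infinite, each $d_k$ is constant near $\beta_0$. So there is an interval $O$ around $\beta_0$ such that $|\Delta'_\beta(1/\gamma)|$ is bounded below for $\beta,\gamma\in O$. If $\beta,\gamma\in O$ have the same first $j$ digits, then
\[ |\Delta_\beta(1/\gamma)|=|\Delta_\beta(1/\gamma)-\Delta_\gamma(1/\gamma)|\le C\gamma^{-j}, \]
and the mean value theorem gives $|\beta-\gamma|\le C'\gamma^{-j}$.

Let $\Sigma$ be the subshift of integer sequences $(d_k)$ for which there are $x_k\in[0,1]\setminus U$ with $x_k=s\beta_0x_{k-1}+d_k$ for all $k\ge1$. The sequence determines the $x_k$. Only countably many sequences have some $x_k\in\{0,1\}$, and for the others $x_k=F^kx_0$. So an ergodic measure of positive entropy on $\Sigma$ gives an $F$-invariant measure with the same entropy and no mass on $U$. Since $\Sigma$ has an ergodic measure of maximal entropy, (r3) shows that its entropy is less than $\log\beta_0$. Hence there are $N$ and $\beta_1\in(1,\beta_0)$ such that $\Sigma$ has $M<\beta_1^N$ words of length $N$.

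By compactness, if $\beta\in B$ is close enough to $\beta_0$, then every block of length $N$ in $(d_k(\beta))$ is one of these words. Shrink $O$ accordingly, with $O\subset(\beta_1,\infty)$. For every $j$ the set $B\cap O$ is then covered by $M^j$ sets of diameter at most $C'\beta_1^{-jN}$. So it is null.
\end{proof}

\begin{remark}
Some condition on the fibres is needed in Theorem~\ref{t:rigid}. By Sinai's theorem \cite{Sin64}, which holds for non-invertible systems, the doubling map is a factor of $F^n$ whenever $\beta^n\ge2$. Likewise, mixing cannot be dropped from Theorem~\ref{t:iff}(c). On $X\cup(-X)$ the map $\pm x\mapsto\mp Fx$ has slope $-s\beta$, and $x\mapsto|x|$ is a two-to-one factor map onto $F$ for every $\beta$.
\end{remark}

\begin{remark}\label{r:small}
Below the golden ratio, the count of preimages in \cite{Kal14} includes points outside the support of $m_S$. An isomorphism does not see these points, and the non-isomorphism statement has at least one exception in this range. Let $\beta$ be the real root of $x^3=x^2+1$. The intervals $(0,T1)$, $(T1,\frac1\beta)$, $(\frac1\beta,1)$ form a Markov partition for $T$. The intervals $(\frac1\beta,1)$, $(S1,\frac1\beta)$, $(0,S^21)$ form one for $S$ on its support. Both have the transitions $1\to1$, $1\to2$, $2\to3$, $3\to1$, so the two maps are isomorphic. None of our proofs uses that count.
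\end{remark}

\begin{remark}
Theorem~\ref{t:iff} covers every $\beta>1$. Theorem~\ref{t:ts} with $\gamma=\beta$ says nothing about the null set on which neither orbit of $1$ is dense. This set contains the multinacci numbers, where the conclusion fails. We do not determine for which of its elements a countable-to-one factor map between $T$ and $S$ exists.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMT97} J.~Ashley, B.~Marcus and S.~Tuncel, The classification of one-sided Markov chains, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 269--295.

\bibitem{BK14} H.~Bruin and C.~Kalle, Natural extensions for piecewise affine maps via Hofbauer towers, \emph{Monatsh. Math.} 175 (2014), 65--88.

\bibitem{FP09} B.~Faller and C.-E.~Pfister, A point is normal for almost all maps $\beta x+\alpha \bmod 1$ or generalized $\beta$-transformations, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 1529--1547.

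\bibitem{Gor09} P.~G\'ora, Invariant densities for piecewise linear maps of the unit interval, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 1549--1583.

\bibitem{Hof78} F.~Hofbauer, $\beta$-shifts have unique maximal measure, \emph{Monatsh. Math.} 85 (1978), 189--198.

\bibitem{HK82} F.~Hofbauer and G.~Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, \emph{Math. Z.} 180 (1982), 119--140.

\bibitem{HR02} C.~Hoffman and D.~Rudolph, Uniform endomorphisms which are isomorphic to a Bernoulli shift, \emph{Ann. of Math.} 156 (2002), 79--101.

\bibitem{HLS26} Y.~Huang, L.~Liao and Y.~Sun, Negative $\beta$-transformations: invariant measures, matching properties and associated subshifts, arXiv:2603.14862.

\bibitem{IS09} S.~Ito and T.~Sadahiro, Beta-expansions with negative bases, \emph{Integers} 9 (2009), 239--259.

\bibitem{Kal14} C.~Kalle, Isomorphisms between positive and negative $\beta$-transformations, \emph{Ergodic Theory Dynam. Systems} 34 (2014), 153--170. We refer to the version arXiv:1203.4695.

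\bibitem{Kow79} Z.~S.~Kowalski, Invariant measure for piecewise monotonic transformation has a positive lower bound on its support, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 27 (1979), 53--57.

\bibitem{LasY73} A.~Lasota and J.~A.~Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem{LY78} T.-Y.~Li and J.~A.~Yorke, Ergodic transformations from an interval into itself, \emph{Trans. Amer. Math. Soc.} 235 (1978), 183--192.

\bibitem{LS12} L.~Liao and W.~Steiner, Dynamical properties of the negative beta-transformation, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1673--1690.

\bibitem{Par60} W.~Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem{PW72} W.~Parry and P.~Walters, Endomorphisms of a Lebesgue space, \emph{Bull. Amer. Math. Soc.} 78 (1972), 272--276.

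\bibitem{Roh61} V.~A.~Rohlin, Exact endomorphisms of a Lebesgue space, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961), 499--530.

\bibitem{Sch97} J.~Schmeling, Symbolic dynamics for $\beta$-shifts and self-normal numbers, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 675--694.

\bibitem{SS85} M.~Shub and D.~Sullivan, Expanding endomorphisms of the circle revisited, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 285--289.

\bibitem{Sin64} Ya.~G.~Sinai, On a weak isomorphism of transformations with invariant measure, \emph{Mat. Sb.} 63 (1964), 23--42.

\end{thebibliography}

\end{document}
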